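\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\EE}{\mathbf{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\pa}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sem}{\setminus}
\newcommand{\til}{\widetilde}
\newcommand{\ha}{\widehat}
\newcommand{\lin}{\overline}
\newcommand{\no}{\noindent}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{The Schwarzian of backward SLE and a short proof\\ of the symmetry of the welding}
\author{Claude}
\date{Autonomous unpublished manuscript}
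\maketitle

\begin{abstract}
Rohde and Zhan proved that for $\kappa\le 4$ the law of the backward chordal SLE$_\kappa$
welding is unchanged by conjugation with $x\mapsto -1/x$. We give a short proof, based on the
limit of the Schwarzian derivatives of the backward Loewner maps. This limit is a random
analytic function that obeys a deterministic bound and determines the welding. One commutator
identity and one optional stopping argument show that its law is symmetric, for every
$\kappa<8$. The reversibility of the global backward trace follows for $\kappa\le4$, with no
appeal to conformal removability.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Introduction and results}
Backward chordal SLE$_\kappa$ is the family of conformal maps of the upper half plane $\HH$
that solves
\begin{equation}\label{loewner}
\pa_t f_t(z)=\frac{-2}{f_t(z)-\sqrt\kappa B(t)},\qquad f_0(z)=z,
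\end{equation}
where $B$ is a standard Brownian motion. If $\kappa\le4$, then $f_t$ folds an interval around
$0$ onto a simple arc. As $t$ grows, every $x>0$ is eventually glued to a point $\phi(x)<0$.
The resulting involution $\phi$ of $\R\cup\{\infty\}$, which fixes $0$ and $\infty$, is the
{\it backward chordal SLE$_\kappa$ welding}. The gluing starts at $0$ and proceeds towards
$\infty$, so these two points enter the definition in very different ways. The main theorem
of Rohde and Zhan \cite{RZ} says that the law of $\phi$ does not distinguish them.
Throughout the paper, $h(z)=-1/z$.

\begin{Theorem}[Rohde and Zhan]\label{main}
For $0<\kappa\le4$, the backward chordal SLE$_\kappa$ welding $\phi$ and its conjugate
$h\circ\phi\circ h$ are equal in law.
\end{Theorem}

The original proof first develops a theory of how analytic maps act on weldings and hulls.
It then passes to backward radial SLE$(\kappa;-\kappa-6)$, builds a two-parameter local
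martingale, and merges local couplings into a global one by the method of \cite{Zhan-rev}.
The theorem is also tied to the Gaussian free field. Sheffield \cite{Sheffield} describes $\phi$
by quantum boundary length, and Zhan \cite{Zhan-tip} relates it to whole-plane
SLE$(\kappa;\kappa+2)$, a process whose reversibility is among the results of imaginary
geometry \cite{IG4}. For the reversibility of forward SLE there are newer proofs
\cite{LY,Xie}, which do not treat the welding.

The proof given here uses none of these tools. It needs It\^o's formula, the classical
estimates of Cauchy, Schwarz and Koebe, and the theorem of \cite{RS} that the SLE trace is a
simple curve, which is already required to define $\phi$. The idea is to study, in place of
$\phi$, the limit of the Schwarzian derivatives
$$T(z)=\lim_{t\to\infty}Sf_t(z),\qquad z\in\HH .$$
This limit exists for every $\kappa$, and we prove the following.

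\begin{Theorem}\label{schwarzian}
For $0<\kappa<8$, the random analytic functions $T$ and $(h')^2\,(T\circ h)$ are equal in law.
\end{Theorem}

Theorem \ref{main} follows because a solution of $SF=T$ identifies exactly those real points
that are paired by $\phi$. The same map $F$ sends $\R$ onto the normalized global trace of
\cite{RZ} (see Section \ref{sec-weld}), so we also obtain the second theorem of that paper.

\begin{Theorem}\label{trace}
For $0<\kappa\le4$, if $\beta$ is the normalized global backward chordal SLE$_\kappa$ trace, then
the random sets $\beta\sem\{0\}$ and $h(\beta\sem\{0\})$ are equal in law.
\end{Theorem}

In \cite{RZ} this is deduced from Theorem \ref{main}, for $\kappa<4$, by conformal removability.
Removability of SLE$_4$ was established much later \cite{KMS}. We do not need it for any $\kappa$.

Here is the proof of Theorem \ref{schwarzian} in brief. Since $|T(z)|\le\frac32(\Imm z)^{-2}$,
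the Laplace transform $\Phi$ of finitely many values of $T$ is an analytic function of all its
arguments. The Markov property gives a differential equation $\A_0\Phi=0$. Conjugating $\A_0$ by
$h$ gives an operator $\A_\infty$, and the two operators commute on scale invariant functions.
So $\A_\infty\Phi$ also lies in the kernel of $\A_0$, and a Liouville type lemma forces it to
vanish. Thus $\Phi$ and its image under $h$ solve the same equation, and by the same lemma they
are equal.

The closest earlier approach is that of Kyt\"ol\"a and Kemppainen \cite{KK,Kemppainen}. They
proposed to prove the reversibility of forward SLE by comparing moments of coefficients of
conformal maps, using the Virasoro algebra. In their setting only finitely many of the moments
exist for a given $\kappa$; the bound on $T$ removes this obstacle for the backward flow.
Moments of bounded coefficients were used to characterize loop measures in \cite{CP,BJ}, leading
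in \cite{BJ} to the reversibility of the SLE loop, and differential equations for moments of
whole-plane SLE maps appear in \cite{DNNZ}. The expression of the SLE generator through the Witt
algebra comes from \cite{BB,FW}. The principle that reversibility is reflected in a commutation
of generators is due to Dub\'edat \cite{Dubedat}, and it underlies \cite{Zhan-rev,RZ} as well.
What is new here, as far as we know, is the choice of $\Phi$ and the passage from commutation to
symmetry in Lemma \ref{liouville} and Proposition \ref{other-end}.

\subsection{Notation}
A conformal map is an injective analytic function. The Schwarzian derivative is
$Sf=(f''/f')'-\frac12(f''/f')^2$. It satisfies $S(f\circ g)=Sg+(g')^2\,(Sf)\circ g$, and two
conformal maps of $\HH$ have the same Schwarzian if and only if they differ by postcomposition
with a M\"obius map. A family of functions is {\it locally bounded} if it is uniformly bounded on
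each compact subset of the common domain. Primes denote derivatives in the space variable. For
Koebe's theorems and the boundary behavior of conformal maps we refer to \cite{Pom}.

In Section \ref{sec-flow} we construct $T$, prove the one probabilistic estimate that is needed,
and explain how $T$ encodes the welding. Section \ref{sec-comm} contains the commutation relation
and the Liouville lemma. The three theorems are proved in Section \ref{sec-rev}.

\section{The Backward Loewner Flow}\label{sec-flow}
\subsection{The limiting Schwarzian}
For $z\in\C\sem\R$ the solution of (\ref{loewner}) exists for all $t\ge0$. Let
$Z_t=f_t-\sqrt\kappa B(t)$. Then $Z_t$ maps $\HH$ conformally into $\HH$, and
$Z_t(\lin z)=\lin{Z_t(z)}$. From (\ref{loewner}) and its derivatives in $z$ we get
\begin{equation}\label{flow}
dZ_t=-\frac2{Z_t}\,dt-\sqrt\kappa\,dB(t),\qquad \pa_tZ_t'=\frac{2Z_t'}{Z_t^2},\qquad
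\pa_tSZ_t=\frac{12(Z_t')^2}{Z_t^4}.
\end{equation}
For a given $z\in\HH$, write $Z_t(z)=X_t+iY_t$ and $N_t=Y_t/|Z_t'(z)|$. By (\ref{flow}),
\begin{equation}\label{YN}
\pa_t\ln Y_t=\frac{2}{|Z_t(z)|^2},\qquad \pa_t\ln N_t=\frac{4Y_t^2}{|Z_t(z)|^4}.
\end{equation}
So $Y_t$ and $N_t$ are increasing, and both start from $\Imm z$.

\begin{Lemma}\label{limit}
As $t\to\infty$, $SZ_t=Sf_t$ converges locally uniformly in $\C\sem\R$ to an analytic function
$T$ with $T(\lin z)=\lin{T(z)}$. Both $|SZ_t(z)|$ and $|T(z)|$ are at most $\frac32(\Imm z)^{-2}$.
\end{Lemma}
\begin{proof}
For $z\in\HH$, (\ref{flow}) and (\ref{YN}) give $|\pa_tSZ_t(z)|=-\frac32\,\pa_t(N_t^{-2})$.
Since $SZ_0=0$, integration yields the bound (which is that of Kraus and Nehari) and pointwise
convergence. Now use Vitali's theorem and reflection.
\end{proof}

Fix $t\ge0$, and let $\til Z_s$ and $\til T$ be constructed from the Brownian motion
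$B(t+s)-B(t)$, $s\ge 0$. Then $Z_{t+s}=\til Z_s\circ Z_t$, so the chain rule gives
\begin{equation}\label{markov}
T=SZ_t+(Z_t')^2\,(\til T\circ Z_t).
\end{equation}
Here $\til T$ is a copy of $T$ that is independent of $B|_{[0,t]}$. Next, for $r>0$, the maps
$z\mapsto r^{-1}Z_{r^2t}(rz)$ are those constructed from $r^{-1}B(r^2t)$. Hence
\begin{equation}\label{scaling}
z\mapsto r^2T(rz)\quad\text{has the same law as }T.
\end{equation}

\subsection{A supermartingale}
From now on, $X_t$, $Y_t$ and $N_t$ refer to the point $z=i$, and $W_t=Z_t(i)=X_t+iY_t$. In
particular $Y_t,N_t\ge1$. For $r>1$, let $\sigma_r$ be the first time at which $|W_t|=r$. Before
this time we have $e^{2t/r^2}\le Y_t\le r$ by (\ref{YN}), so $\sigma_r$ is a bounded stopping
time. The process $R_t$ in the next proof is a variant of the martingales used for the derivative
estimates in \cite{RS}.

\begin{Lemma}\label{decay}
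Let $0<\kappa<8$. There is $\delta>0$ such that
$\EE\big[\,|W_{\sigma_r}|\,Y_{\sigma_r}N_{\sigma_r}^{-2}\big]\le r^{-\delta}$ for all $r>1$.
In particular, $N_t\to\infty$ a.s.
\end{Lemma}
\begin{proof}
Choose $p\in(1,2)$ with $\kappa p<8$, and then $\delta\in(0,p-1]$ with
$2\delta\le(4-\frac{\kappa p}2)(p-1)$. (If $\kappa\le4$, one can take $p=\frac32$ and
$\delta=\frac14$.) Let
$$R_t=|W_t|^p\,Y_t^{2-p+\delta}\,N_t^{-2},\qquad q_t=Y_t^2/|W_t|^2 .$$
By (\ref{flow}) and It\^o's formula, the drift of $|W_t|^p$ is
$$|W_t|^{p-2}\Big[\frac{\kappa p}2\big(p-1+(2-p)q_t\big)-2p+4pq_t\Big].$$
By (\ref{YN}), the logarithmic derivative of $Y_t^{2-p+\delta}N_t^{-2}$ is
$|W_t|^{-2}[2(2-p+\delta)-8q_t]$. So the drift of $R_t$ equals
$$\frac{R_t}{|W_t|^2}\Big[2\delta-\Big(4-\frac{\kappa p}2\Big)\big(p-1+(2-p)q_t\big)\Big]\le0 .$$
Thus $R$ is a positive supermartingale, and $\EE R_{\sigma_r}\le R_0=1$. Since $Y_t\le|W_t|$ and
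$\delta\le p-1$,
$$|W_t|\,Y_tN_t^{-2}=R_t\,|W_t|^{1-p}\,Y_t^{p-1-\delta}\le R_t\,|W_t|^{-\delta}.$$
This proves the estimate. It implies $\EE N_{\sigma_r}^{-2}\to0$ as $r\to\infty$, and the last
claim follows because $N_t$ increases.
\end{proof}

\subsection{The welding and the global trace}\label{sec-weld}
Let $0<\kappa\le4$. We recall the definition of $\phi$. For fixed $t$, the map $f_t$ is the
inverse of the forward Loewner map at time $t$ with driving function
$s\mapsto\sqrt\kappa B(t-s)$. For $\kappa\le 4$, forward SLE$_\kappa$ is a.s.\ generated by a
simple curve that meets $\R$ only at its starting point \cite{RS}. So a.s., for all $t\in\N$, the
image $Z_t(\HH)$ is $\HH$ minus a simple arc, and $Z_t$ extends continuously to $\HH\cup\R$. The
real points that are mapped into $\HH$ form an open interval $I_t$, and $Z_t(\HH\cup I_t)=\HH$.
The tip of the arc has the single preimage $0$, and the other points of the arc in $\HH$ have
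two preimages each. The welding $\phi$ interchanges these two preimages, a rule which is
consistent as $t$ increases. Thus for $x,x'\in I_t$,
\begin{equation}\label{weld}
Z_t(x)=Z_t(x')\quad\Longleftrightarrow\quad x'\in\{x,\phi(x)\}.
\end{equation}
The intervals $I_t$ increase to $\R$. Indeed, for real $x\ne0$ the process
$|Z_t(x)|/\sqrt\kappa$ starts as a Bessel process of dimension $1-\frac4\kappa$, and therefore
reaches $0$ in finite time. Finally, one sets $\phi(\infty)=\infty$.

The normalized limit in the next lemma is the one considered in \cite[Section 3.3]{RZ}; see also
\cite{Sheffield}. We include the construction.

\begin{Lemma}\label{global}
Let $0<\kappa\le4$. A.s.\ there is a continuous map $F$ of $\HH\cup\R$ onto $\C$ such that
\begin{enumerate}
\item[(i)] $F$ is conformal in $\HH$ with $SF=T$;
\item[(ii)] for $x,x'\in\R$, we have $F(x)=F(x')$ if and only if $x'\in\{x,\phi(x)\}$;
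\item[(iii)] $F(\HH)\cap F(\R)=\emptyset$, $F(0)=0$ and $F(i)=i$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For integers $s\ge t\ge0$ write $Z_s=Z_{s,t}\circ Z_t$, where $Z_{s,t}$ is the conformal map of
$\HH$ given by the flow from time $t$ to time $s$. The map $(Z_{s,t}-W_s)/Z_s'(i)$ vanishes at
$W_t$ and has derivative $1/Z_t'(i)$ there, whatever $s$ is. By Koebe's distortion theorem and a
diagonal argument, there is a sequence $s\to\infty$ along which these maps converge locally
uniformly, for every $t$, to a conformal map $F_t:\HH\to\C$. Put $F=F_0$. Then $SF=T$, and
$F=F_t\circ Z_t$ for every $t$.

The last formula extends $F$ continuously to each $\HH\cup I_t$, hence to $\HH\cup\R$. Since
$F_t$ is injective, (ii) follows from (\ref{weld}), and $F(\HH)$ is disjoint from $F(\R)$. By
Koebe's $1/4$ theorem, $F(\HH\cup I_t)=F_t(\HH)$ contains the disc of radius $N_t/4$ about $0$. So
$F$ is onto $\C$ by Lemma \ref{decay}. Composing with an affine map, we arrange that $F(0)=0$ and
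$F(i)=i$.
\end{proof}

The map $F$ is unique, since a M\"obius map that fixes $0$, $i$ and $\infty$ is the identity. The
curve $\beta=F(\R)$ is the {\it normalized global backward chordal SLE$_\kappa$ trace}.

\section{Commutation and Uniqueness}\label{sec-comm}
\subsection{The operators}
Fix $n\in\N$ and let $\Omega=(\C\sem\R)^n\times\C^n$, with coordinates
$(z,a)=(z_1,\dots,z_n,a_1,\dots,a_n)$. For a function $H$ on $\Omega$ and a map $m$ that is
analytic on $\C\sem\R$ and takes this set into itself, define
$$H^m(z,a)=H\big(m(z_1),\dots,m(z_n),\,a_1m'(z_1)^2,\dots,a_nm'(z_n)^2\big).$$
If $w=x+iy\in\HH$, we write $H^w$ for $H^m$ with $m(u)=x+yu$.

To an analytic function $v$ on $\C\sem\R$ we associate the operator
$$L_v=\sum_{j=1}^n\Big(v(z_j)\,\pa_{z_j}+2v'(z_j)\,a_j\pa_{a_j}+v'''(z_j)\,a_j\Big),$$
acting on analytic functions on $\Omega$. It encodes the infinitesimal form of the chain rule for
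the Schwarzian. If $m$ is a M\"obius automorphism of $\HH$, then
\begin{equation}\label{rules}
[L_u,L_v]=L_{uv'-vu'},\qquad (L_vH)^m=L_{(v\circ m)/m'}\,H^m .
\end{equation}
Both identities may be checked for one index $j$ at a time. The first reduces to
$$(uv'-vu')'=uv''-vu'',\qquad (uv'-vu')'''=uv''''+2u'v'''-vu''''-2v'u'''.$$
The second reduces to the formulas $\ha v\,'=v'\circ m-\ha v\,m''/m'$ and
$\ha v\,'''=(m')^2\,(v'''\circ m)$ for $\ha v=(v\circ m)/m'$. We use it only for affine $m$ and for
$m=h$.

Let $\ell_k=L_{z^{k+1}}$ for integers $k$. Then (\ref{rules}) gives
$[\ell_j,\ell_k]=(k-j)\ell_{j+k}$ and $(\ell_kH)^h=(-1)^{k+1}\ell_{-k}H^h$. Define
$$\A_0=\frac\kappa2\,\ell_{-1}^2-2\ell_{-2},\qquad \A_\infty=\frac\kappa2\,\ell_1^2+2\ell_2 ,$$
so that
\begin{equation}\label{conj}
\A_0(H^h)=(\A_\infty H)^h .
\end{equation}

\begin{Lemma}\label{commute}
If $\ell_0H=0$, then $\A_0\A_\infty H=\A_\infty\A_0H$.
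\end{Lemma}
\begin{proof}
Let $Q=\ell_{-1}\ell_1+\ell_1\ell_{-1}$. From $[\ell_j,\ell_k]=(k-j)\ell_{j+k}$ we get
$$[\ell_{-1}^2,\ell_2]=3Q=[\ell_{-2},\ell_1^2],\qquad[\ell_{-2},\ell_2]=4\ell_0,\qquad
[\ell_{-1}^2,\ell_1]=2\ell_{-1}(2\ell_0-1).$$
The last of these gives
$$[\ell_{-1}^2,\ell_1^2]=2\ell_{-1}\ell_1(2\ell_0+1)+2\ell_1\ell_{-1}(2\ell_0-1)=4(Q+1)\ell_0 .$$
In $[\A_0,\A_\infty]$ the two terms linear in $\kappa$ cancel, and we are left with
$[\A_0,\A_\infty]=(\kappa^2(Q+1)-16)\,\ell_0$.
\end{proof}

\subsection{Martingales and a Liouville lemma}
For an analytic function $H$ on $\Omega$ and a fixed point $(z,a)\in\Omega$, let
$$M_t^H=\exp\Big(\sum_{j=1}^na_j\,SZ_t(z_j)\Big)\,H^{Z_t}(z,a).$$
Then $M^H_0=H(z,a)$. Written out, $\A_0$ is the operator
$$\frac\kappa2\Big(\sum_j\pa_{z_j}\Big)^2+\sum_j\Big(-\frac2{z_j}\,\pa_{z_j}
+\frac{4a_j}{z_j^2}\,\pa_{a_j}+\frac{12a_j}{z_j^4}\Big),$$
so (\ref{flow}) and It\^o's formula give
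\begin{equation}\label{ito}
dM_t^H=M_t^{\A_0H}\,dt-\sqrt\kappa\,M_t^{\ell_{-1}H}\,dB(t).
\end{equation}

\begin{Lemma}\label{liouville}
Let $0<\kappa<8$, and let $H$ be analytic on $\Omega$. Suppose that
\begin{enumerate}
\item[(i)] $\A_0H=0$;
\item[(ii)] $H(z,0)=0$ for all $z$;
\item[(iii)] the functions $H^w/(y|w|)$, where $w=x+iy$ and $y\ge1$, form a locally bounded family.
\end{enumerate}
Then $H=0$.
\end{Lemma}
\begin{proof}
Fix $(z,a)\in\Omega$. Below, $C$ denotes deterministic constants that do not depend on $t$, $r$
or $w$. The map $\psi_t=(Z_t-X_t)/Y_t$ sends $\HH$ conformally into itself, fixes $i$, and
commutes with complex conjugation. Also $|\psi_t'(i)|=1/N_t$. By the Schwarz--Pick lemma, the
points $\psi_t(z_j)$ remain in a deterministic compact set $K\subset\C\sem\R$. By Koebe's
distortion theorem, $|\psi_t'(z_j)|\le C/N_t\le C$.

By (ii), (iii) and the Schwarz lemma in the second group of variables, we have
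$|H^w(u,b)|\le Cy|w|\,|b|$ whenever $y\ge1$, $u\in K^n$, and $b$ lies in a given ball. Now
$H^{Z_t}(z,a)=H^{W_t}(u,b)$ with $u_j=\psi_t(z_j)$ and $b_j=a_j\psi_t'(z_j)^2$. The exponential
factor in $M^H_t$ is bounded by Lemma \ref{limit}. Therefore
$$|M_t^H|\le C\,|W_t|\,Y_tN_t^{-2}.$$
By (i) and (\ref{ito}), $M^H$ is a local martingale, and it is bounded by $Cr^2$ up to time
$\sigma_r$. Optional stopping and Lemma \ref{decay} give
$|H(z,a)|=|\EE M^H_{\sigma_r}|\le Cr^{-\delta}$. Let $r\to\infty$.
\end{proof}

\section{Symmetry of the Welding}\label{sec-rev}
Let $0<\kappa<8$, and define
$$\Phi(z,a)=\EE\exp\Big(\sum_{j=1}^na_jT(z_j)\Big),\qquad(z,a)\in\Omega .$$
By Lemma \ref{limit}, $\Phi$ is analytic. Every M\"obius automorphism $m$ of $\HH$ satisfies
$|m'(z)|/|\Imm m(z)|=1/|\Imm z|$, so the same lemma gives a bound that does not depend on $m$:
\begin{equation}\label{bound}
|\Phi^m(z,a)|\le\exp\Big(\frac32\sum_{j=1}^n\frac{|a_j|}{(\Imm z_j)^2}\Big).
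\end{equation}
Moreover,
\begin{equation}\label{eqs}
\Phi(z,0)=1,\qquad\ell_0\Phi=0,\qquad\A_0\Phi=0 .
\end{equation}
The first equality is clear. For the second, (\ref{scaling}) says that $\Phi(rz,r^2a)=\Phi(z,a)$,
and we differentiate at $r=1$. For the third, (\ref{markov}) says that $M^\Phi_t$ is the
conditional expectation of $\exp(\sum_ja_jT(z_j))$ given $B|_{[0,t]}$. So $M^\Phi$ is a martingale,
and its drift in (\ref{ito}), which is continuous in $t$, vanishes. At $t=0$ this drift is
$\A_0\Phi(z,a)$.

\begin{Proposition}\label{other-end}
$\A_\infty\Phi=0$.
\end{Proposition}
\begin{proof}
We apply Lemma \ref{liouville} to $H=\A_\infty\Phi$. Condition (i) follows from Lemma
\ref{commute} and (\ref{eqs}). Condition (ii) holds because $\Phi(z,0)=1$ and each $L_v$ reduces
to $\sum_jv(z_j)\pa_{z_j}$ on $\{a=0\}$.

To verify (iii), fix $w=x+iy\in\HH$. We use (\ref{eqs}) to rewrite $H$ in terms of functions $v$
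that vanish at $x$. Since $\ell_0\Phi=0$ and $[\ell_{-1},\ell_1]=2\ell_0$,
\begin{align*}
(\ell_1^2-x^4\ell_{-1}^2)\Phi&=(\ell_1-x^2\ell_{-1})(\ell_1-2x\ell_0+x^2\ell_{-1})\Phi
=L_{z^2-x^2}\,L_{(z-x)^2}\,\Phi,\\
(\ell_2+x^4\ell_{-2})\Phi&=(\ell_2-2x^2\ell_0+x^4\ell_{-2})\Phi=L_{(z^2-x^2)^2/z}\,\Phi .
\end{align*}
Since $\A_0\Phi=0$, it follows that
$$H=(\A_\infty-x^4\A_0)\Phi=\Big(\frac\kappa2\,L_{z^2-x^2}\,L_{(z-x)^2}
+2L_{(z^2-x^2)^2/z}\Big)\Phi .$$
Now apply (\ref{rules}) with $m(u)=x+yu$, and write $w=|w|e^{i\theta}$. The three functions
$z^2-x^2$, $(z-x)^2$ and $(z^2-x^2)^2/z$ are transformed into $|w|v_1$, $yv_2$ and $y|w|v_3$, where
$$v_1(u)=u(2\cos\theta+u\sin\theta),\qquad v_2(u)=u^2,\qquad
v_3(u)=\frac{v_1(u)^2}{\cos\theta+u\sin\theta}.$$
Hence
$$\frac{H^w}{y|w|}=\Big(\frac\kappa2\,L_{v_1}L_{v_2}+2L_{v_3}\Big)\Phi^w .$$
The denominator of $v_3$ has no zero with $\theta\in[0,\pi]$ and $u\in\C\sem\R$. So $v_1,v_2,v_3$
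are locally bounded on $\C\sem\R$, uniformly in $\theta$. The family $(\Phi^w)$ is locally bounded
by (\ref{bound}). By Cauchy's estimates the same is true of derivatives of any fixed order of all
these functions, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schwarzian}]
Let $H=\Phi^h-\Phi$. By (\ref{conj}), Proposition \ref{other-end} and (\ref{eqs}), we have
$\A_0H=0$ and $H(z,0)=0$. By (\ref{bound}), the family $(H^w)$ is locally bounded, and
$y|w|\ge1$ when $y\ge1$. So Lemma \ref{liouville} gives $\Phi^h=\Phi$, for every $n$.

Take $z_1,\dots,z_k\in\HH$ and $c_1,\dots,c_k\in\C$. Evaluate this identity with $n=2k$, at the
points $z_j$ and $\lin{z_j}$, with coefficients $\frac i2c_j$ and $\frac i2\lin{c_j}$ respectively.
We get
$$\EE\exp\Big(i\Ree\sum_jc_j\,h'(z_j)^2\,T(h(z_j))\Big)=\EE\exp\Big(i\Ree\sum_jc_j\,T(z_j)\Big).$$
So the two random analytic functions have the same finite-dimensional distributions, and hence the
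same law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The analytic functions on $\HH$ form a Polish space. So by Theorem \ref{schwarzian} and the
existence of regular conditional laws, we can realize two Brownian motions $B$ and $\ha B$ on one
probability space in such a way that a.s.\ $\ha T=(h')^2\,(T\circ h)$. Here a hat marks the
objects constructed from $\ha B$. Let $F$ and $\ha F$ be given by Lemma \ref{global}. Then
$S\ha F=S(F\circ h)$, so there is a M\"obius map $\mu$ such that
\begin{equation}\label{mu}
\ha F=\mu\circ F\circ h
\end{equation}
in $\HH$, and by continuity on $\R\sem\{0\}$. Let $x\in\R\sem\{0\}$ and
$x'=h\circ\phi\circ h(x)$. Then $x'\in\R\sem\{0,x\}$, and $F(h(x'))=F(h(x))$ by Lemma
\ref{global} (ii). So $\ha F(x')=\ha F(x)$, and the same lemma shows that $x'=\ha\phi(x)$. Both
$\ha\phi$ and $h\circ\phi\circ h$ fix $0$ and $\infty$. Thus a.s.\ $h\circ\phi\circ h=\ha\phi$, and
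$\ha\phi$ has the law of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
We keep the notation of the last proof. The set $(\HH\cup\R)\sem\{0\}$ is preserved by $h$, and
both $F$ and $\ha F$ map it onto $\C\sem\{0\}$. By (\ref{mu}), $\mu$ preserves $\C\sem\{0\}$ and
fixes $i$. So $\mu$ is either the identity or $h$. In the first case
$F(z)=\ha F(h(z))\to0$ as $z\to\infty$, so $F$ would be bounded, whereas it is onto $\C$. Hence
$\mu=h$, and (\ref{mu}) gives $\ha\beta\sem\{0\}=h(\beta\sem\{0\})$ a.s.
\end{proof}

\no{\bf Remarks.}
\begin{enumerate}
\item The proof of Theorem \ref{schwarzian} makes no use of the SLE trace, and the assumption
$\kappa<8$ enters only through Lemma \ref{decay}.
\item Rohde and Zhan ask whether the global backward trace is reversible for $\kappa>4$. Theorem
\ref{schwarzian} does not settle this for $4<\kappa<8$. It concerns the limiting conformal map,
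which sees only the boundary of one complementary component of the trace.
\end{enumerate}

Since $T$ is defined for every $\kappa>0$, and Lemma \ref{commute} holds for every $\kappa$, we end
with a question.

\begin{Question}
Does the conclusion of Theorem \ref{schwarzian} hold for all $\kappa\ge8$?
\end{Question}

\end{document}
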